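\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,xspace,amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\congc}{\textsf{CONGESTED CLIQUE}\xspace}
\newcommand{\local}{\textsf{LOCAL}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\sqrt{\Delta}}

\title{\textbf{Deterministic, Constant-Round Coloring in the Congested Clique\\ down to the Molloy--Reed Threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k_\Delta\approx\sd$ be the largest integer $k$ with $(k+1)(k+2)\le\Delta$. We give a \emph{deterministic}, constant-round \congc algorithm that, for any graph of maximum degree $\Delta$ and any $c\ge\Delta-k_\Delta$, finds a $c$-coloring or reports that none exists. Constant-round algorithms were previously known with $\Delta+1$ colors (Czumaj, Davies and Parter, PODC'20) and, using randomness and assuming that $\Delta$ is at least polylogarithmic, with $\Delta$ colors (Fischer, Halld\'orsson and Maus, SODA'23).

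For large fixed $\Delta$, our range is the whole range in which Molloy and Reed showed the problem to be tractable: with one color fewer it is NP-complete. It includes $c=\Delta-k_\Delta$, where the \local model can require $\Omega(n/\Delta)$ rounds. We also solve $\Delta$-list coloring deterministically in a constant number of rounds, for every $\Delta$.
\end{abstract}

\section{Introduction}
This paper asks how few colors a deterministic constant-round algorithm in the \congc can use.

Czumaj, Davies and Parter \cite{CDP20} showed that $\Delta+1$ colors suffice for graphs of maximum degree $\Delta$, even when every vertex has its own list of $\Delta+1$ colors. With that many colors, every partial coloring can be completed. With $c\le\Delta$ colors a solution need not exist, and so in the \emph{$c$-coloring problem} we ask for a proper coloring with colors $\{1,\dots,c\}$ or a correct report that there is none. In the \emph{$\Delta$-list coloring problem} we ask the same when each vertex must choose from its own list of $\Delta$ colors.

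The sequential complexity of $c$-coloring has a sharp threshold. Let $k_\Delta$ be the largest integer $k$ with $(k+1)(k+2)\le\Delta$, so that $\sd-3<k_\Delta<\sd-1$. For fixed $\Delta$ the problem is NP-complete when $3\le c<\Delta-k_\Delta$ \cite{EHK98}. Molloy and Reed \cite{MR14} proved that for large fixed $\Delta$ it is solvable in polynomial time when $c\ge\Delta-k_\Delta$. Our main result covers all of the latter range, with no restriction on $\Delta$.

\begin{theorem}\label{thm:main}
For every $\Delta\ge2$ and every $c\ge\Delta-k_\Delta$, \textbf{deterministic $c$-coloring} can be solved in $\mathbf{O(1)}$ rounds of \congc.
\end{theorem}

The number of rounds is an absolute constant. To our knowledge, no deterministic constant-round algorithm was known even for $c=\Delta$, and no constant-round algorithm at all for $c<\Delta$. We also remove one color from the list coloring theorem of \cite{CDP20}.

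\begin{theorem}\label{thm:list}
For every $\Delta$, \textbf{deterministic $\Delta$-list coloring} can be solved in $\mathbf{O(1)}$ rounds of \congc.
\end{theorem}

\subsection{Model of computation}
In the \congc \cite{LPPP05} there is one node for each of the $n$ vertices of the input graph $G$. A node initially knows its incident edges and, if there are lists, its list. In each round it may send one \emph{word} of $O(\log n)$ bits to every other node. Colors are words. Local computation is unrestricted. Unlike the algorithm of \cite{CDP20}, ours uses this freedom: several steps perform exhaustive search. In the \local model, which we use for comparison and as a tool, messages are unbounded but travel only along the edges of the graph.

\subsection{Related work}
\subsubsection{State of the art with at least $\Delta+1$ colors.}
Building on Parter \cite{Parter18}, Chang et al.\ \cite{CFGUZ19} solved $(\Delta+1)$-list coloring in $O(1)$ randomized rounds by distributing vertices and colors into bins. The algorithm of \cite{CDP20} is a deterministic and simpler form of this method. Coy, Czumaj, Davies and Mishra \cite{CCDM23} extended it to $(\deg+1)$-list coloring. We use their algorithm as a subroutine.

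\subsubsection{State of the art with fewer colors.}
Fischer, Halld\'orsson and Maus \cite{FHM23} gave a randomized $O(1)$-round \congc algorithm for $\Delta$-coloring when $\Delta=\omega(\log^{4+\epsilon}n)$. In the semi-streaming model, randomized algorithms are known for $\Delta$ colors \cite{AKM22} and for $\Delta-1$ colors \cite{FH26}.

In \local, Bamas and Esperet \cite{BE19} gave a polylogarithmic algorithm for large $\Delta$ and $c\ge\Delta-k_\Delta+1$. They also showed that $c=\Delta-k_\Delta$ requires $\Omega(n/\Delta)$ rounds for infinitely many $\Delta$. Flin, Halld\'orsson, Jakob and Maus \cite{FHJM26} improved the upper bound to $\tilde O(\log^4\log n)$ randomized rounds, to $O(\log^*n)$ when $\Delta\ge\log^{50}n$, and to $\tilde O(\log^2n)$ deterministic rounds. These algorithms rely on the Lov\'asz Local Lemma. For that problem, under a polynomial criterion with error probability $p$, Davies-Peck \cite{Davies25} gave a randomized $O(\log\log\log_{1/p}n)$-round \congc algorithm.

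\subsection{Our approach}
We do not use the theorem of Molloy and Reed, but we borrow several ideas from its proof \cite{MR14}. We eliminate their \emph{reducers}, we contract the color classes of each dense part to obtain a clique, we add edges between vertices that have many neighbors in the same clique, and we limit how much of a clique one color can block.

The first step is to find the dense parts. Almost-clique decompositions \cite{HSS18,ACK19,FHM23} are usually computed from two-hop neighborhoods or by sampling. When $\Delta$ is close to $n$, a node can neither learn its two-hop neighborhood nor check a sample by itself. We instead search for vertices with nearly equal neighborhoods inside each part of a balanced partition.

Next, we color a sample of density $\Theta(1/\sd)$ so that the remaining sparse vertices become easy to color. The sample is chosen in three stages, each of which the nodes can check. The cliques are then split into $O(\sd)$ bins with disjoint palettes, in the spirit of \cite{Parter18,CFGUZ19,CDP20}. Each bin fits on one machine, and is colorable by an exchange argument adapted from Aharoni, Berger and Ziv \cite{ABZ07}. This replaces the iterated random coloring of \cite{MR14}. Color classes with very many outgoing edges are colored afterwards, using a small reserve in their clique.

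Finally, at $c=\Delta-k_\Delta$, eliminating one reducer may create another, and such chains can be long. We show that $O(n)$ words, which can be identified in advance, let a single node carry out the whole process.

\section{Preliminaries}
Throughout, $\Delta<n$ is an upper bound on the degrees of $G$. We assume that it exceeds a sufficiently large constant, since otherwise the input has $O(n)$ words and one node can solve the problem. We omit rounding where it is immaterial.

\subsection{Communication in \congc}
Lenzen's algorithm \cite{Lenzen13} delivers any set of messages in $O(1)$ rounds, provided that each node sends and receives $O(n)$ words. In particular, $O(n)$ words can be made known to all nodes. We therefore treat labels of $O(1)$ words per vertex (degrees, colors, membership of a set) as common knowledge, and we name the nodes $1,\dots,n$. Node $1$ is the \emph{leader}. Each node may simulate $O(1)$ \emph{machines}, and $O(1)$ vertices of an auxiliary graph.

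\begin{lemma}[\cite{CCDM23}]\label{lem:d1lc}
If every vertex $v$ has a list of at least $\deg(v)+1$ colors, then a list coloring can be found deterministically in $O(1)$ rounds.
\end{lemma}

Given a partial $c$-coloring, call a set $W$ of uncolored vertices \emph{greedy} if, for each $v\in W$, the number of distinct colors on neighbors of $v$ plus the number of neighbors of $v$ in $W$ is less than $c$. By Lemma~\ref{lem:d1lc}, a greedy set can be colored in $O(1)$ rounds. We also apply this when the members of $W$ are independent sets, each contracted to a vertex.

The next lemma is a deterministic relative of opportunistic routing \cite{CFGUZ19,CEFH25}. Giving each machine a combination of groups of edges follows \cite{DLP12,BCCDL24}.

\begin{lemma}\label{lem:ball}
Let $H$ be a graph on the nodes with degrees at most $d$, where $d\ge2$, and let $(ed)^r\le n^{1/4}$. In $O(1)$ rounds every node can learn its ball of radius $r$, that is, all paths of length at most $r$ that start at it.
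\end{lemma}
\begin{proof}
Split the edges into $dr$ groups of size $O(n/r)$. There are $M=\binom{dr}{r}\le n^{1/4}$ sets of $r$ groups. Split the nodes into $\lfloor n/M\rfloor$ blocks of size $O(M)$, and use one machine for each pair of a set and a block. The machine receives the $O(n)$ edges of its groups. Each edge goes to at most $n/d$ machines, so each node sends $O(n)$ words. The machine tells each node $v$ of its block which of these edges it can reach from $v$ in $r$ steps. Here everybody sends and receives $O(Md^r)=O(n)$ words. Every path of length at most $r$ lies within some set of $r$ groups.
\end{proof}

\subsection{Probabilistic and combinatorial tools}
We use Chernoff's bound in the following form. If $Y$ is a sum of independent or negatively associated variables with values in $[0,b]$, then
\[\Pr\bigl[|Y-\mathbf EY|\ge\lambda\bigr]\le2\exp\bigl(-\lambda^2/(3b(\mathbf EY+\lambda))\bigr).\]
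The indicators of a uniformly random subset of given size are negatively associated. The property is preserved by independent unions and by increasing functions of disjoint sets of variables \cite{DR98}. We also use McDiarmid's inequality \cite{McD89}: a function of $m$ independent variables, each of which affects it by at most $b$, deviates from its mean by $\lambda$ with probability at most $2\exp(-2\lambda^2/(mb^2))$.

\begin{lemma}[Haxell \cite{Haxell01}]\label{lem:haxell}
If the vertices of a graph with degrees at most $D\ge1$ are partitioned into sets of size at least $2D$, then some independent set contains one vertex from each set.
\end{lemma}

\begin{lemma}[Chung, Pettie and Su \cite{CPS17}]\label{lem:cps}
Consider $n$ bad events determined by independent variables. Suppose that each has probability at most $p$ and shares variables with at most $d$ others, where $epd^2<1$. A randomized \local algorithm on the dependency graph avoids all of them in $O(1+\log_{1/(epd^2)}n)$ rounds, with probability at least $1-n^{-2}$.
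\end{lemma}

\subsection{Derandomization}
We combine Newman's argument \cite{Newman91} with the distributed method of conditional expectations \cite{CHPS17}. Generators found by exhaustive search are used similarly in \cite{CDP21}.

\begin{lemma}\label{lem:seed}
Suppose that each node can evaluate a test on a finite random string, and that the tests are determined by an input of $n^{O(1)}$ bits. If for every input the expected number of failed tests is at most $1/2$, then in $O(1)$ rounds the nodes can deterministically agree on a string that fails no test.
\end{lemma}
\begin{proof}
Draw a list of $n^b$ independent strings, for a large constant $b$. For a fixed input, Hoeffding's inequality shows that the average number of failed tests over the list is below $1$, except with probability $\exp(-n^{b-2}/2)$. Hence some list has this property for all inputs, and every node finds the first such list by exhaustive search. Now repeat the following $b$ times. Cut the list into $n$ equal blocks. Each node tells node $j$ how many strings of block $j$ fail its test, node $j$ announces the sum, and we keep a block of smallest sum. The average never increases, so the last remaining string fails no test.
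\end{proof}

\begin{lemma}\label{lem:lll}
Fix a constant $a$. Suppose that each node owns $O(1)$ independent random variables, whose distributions are known to all nodes, and holds at most $\Delta^a$ bad events. Suppose that each event is described by at most $\Delta^a$ words and has probability at most $\exp(-\Delta^{0.05})$, and that each variable occurs in at most $\Delta^a$ events. Then values avoiding all bad events can be found deterministically in $O(1)$ rounds.
\end{lemma}
\begin{proof}
Let $\alpha>0$ be a small constant depending on $a$. If $\Delta\ge n^\alpha$, the expected number of bad events that occur is at most $1/2$, and Lemma~\ref{lem:seed} applies.

Otherwise, merge the events of each node into one event, of probability at most $\Delta^a\exp(-\Delta^{0.05})$. Join two nodes if they use or own a common variable. This graph has degree $d=\Delta^{O(a)}$, and can be built through the owners of the variables. The output of the algorithm of Lemma~\ref{lem:cps} at a node depends on a ball of radius $r=O(1+\Delta^{-0.05}\log n)$. We have
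\[r\log(ed)=O(a)\,(\alpha+\Delta^{-0.05}\log\Delta)\log n\le\tfrac14\log n.\]
So each node can learn its ball by Lemma~\ref{lem:ball}, and then fetch the events held in it. It can now compute, for any shared random string, whether its event occurs at the end of that algorithm. Lemma~\ref{lem:seed} selects a string for which none does.
\end{proof}

When we say that we \emph{fix} a random choice so that certain conditions hold, we apply Lemma~\ref{lem:lll} to their negations. Unless we say otherwise, each condition concerns a set of vertices known to one node, and fails with probability $\exp(-\Omega(\sd))$ by Chernoff's bound. To \emph{sample at rate $\rho$} is to select each vertex independently with probability $\rho$; we always have $\rho=\Theta(1/\sd)$. We always add the condition that each block of $\Delta$ consecutive names contributes at most $2\rho\Delta$ vertices. Every sample therefore has size $O(n/\sd)$.

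\subsection{Counting common neighbors}
Let $B=\lceil\sd\rceil$, and consider a graph with $O(n)$ vertices and degrees at most $2\Delta$. By fixing a random partition, we obtain a \emph{balanced partition} $V_1,\dots,V_B$: every part has size $O(n/\sd)$, and every vertex has at most $3\sd$ neighbors in each part. There are $O(n)$ edges between $V_i$ and $V_j$, and we collect them on a machine $(i,j)$.

\begin{lemma}\label{lem:count}
Let $H\subseteq H'$ be graphs on the same $O(n)$ vertices, with degrees at most $2\Delta$. Let $X$ be a set in which every vertex has $O(\sd)$ $H'$-neighbors. In $O(1)$ rounds:
\begin{enumerate}
\item[(a)] for each edge $vx$ of $H$ with $x\in X$, both ends learn $|N_H(v)\cap N_H(x)|$;
\item[(b)] for each edge $vy$ of $H$, the vertex $v$ learns $|N_H(v)\cap N_{H'}(y)\cap X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a balanced partition of $H'$. The vertices of $V_i\cup V_j$ also send machine $(i,j)$ their edges to $X$. Each machine receives $O(n)$ words, and each vertex sends $O(B\sd)=O(\Delta)$. Machine $(i,j)$ can now answer (b) for $v\in V_i$ and $y\in V_j$. For (a), it sends each $v\in V_i$, for every neighbor $x\in X$ of $v$, the number of their common neighbors in $V_j$. The vertex $v$ receives $O(\Delta)$ words, sums over $j$, and informs $x$.
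\end{proof}

\section{Coloring with $\Delta-k$ Colors}
Write $c=\Delta-k$. If $k<0$ we apply Lemma~\ref{lem:d1lc}, so assume $0\le k\le k_\Delta$. Then
\begin{equation}\label{eq:k}
k+1<\sd,\qquad (k+1)^2<c,\qquad k(k+1)+\sd-1<c.
\end{equation}
The last inequality holds because $c-k(k+1)\ge\Delta-k_\Delta(k_\Delta+2)\ge k_\Delta+2$. Put $\eps=10^{-9}$ and $\eta=\eps/5$.

\begin{algorithm}[H]
\caption{\textsc{FewColors}$(G,c)$}
\begin{algorithmic}
\State If $k\ge\sd/2$, reduce $G$ until it contains no reducer.
\State Compute the clusters of $G$ and set aside the removable ones.
\State Split each other cluster into at most $c$ independent classes; if this is impossible, reject.
\State Contract the classes, obtaining a graph $F$ of $c$-cliques and sparse vertices.
\State Color a sample of $F$ so that the sparse vertices see repeated colors.
\State Distribute the rest of the cliques and colors into bins, and color each bin on one machine.
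\State Color the sparse vertices greedily.
\State Lift the coloring from $F$, color the removable clusters, and undo the reductions.
\end{algorithmic}
\end{algorithm}

\paragraph{Overview of the analysis of \textsc{FewColors}.}
Section~\ref{sec:clusters} computes the clusters, and Section~\ref{sec:reducers} uses them to eliminate reducers. Section~\ref{sec:classes} splits the clusters into classes; this is the only step that can reject. Section~\ref{sec:F} constructs $F$ and shows how to lift its colorings. Sections~\ref{sec:slack} and~\ref{sec:bins} color $F$, and Section~\ref{sec:final} puts the steps together.

\subsection{Finding the clusters}\label{sec:clusters}
\begin{definition}[\textbf{Close and dense vertices}]
Vertices $x,y$ are \emph{$\alpha$-close} if $|N(x)\cap N(y)|\ge(1-\alpha)\Delta$. A vertex is \emph{$\alpha$-dense} if at least $(1-\alpha)\Delta$ of its neighbors are $\alpha$-close to it.
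\end{definition}
Closeness obeys the triangle inequality: if $x,y$ are $\alpha$-close and $y,z$ are $\alpha'$-close, then $x,z$ are $(\alpha+\alpha')$-close.

\begin{lemma}\label{lem:clusters}
In $O(1)$ rounds one can compute disjoint \emph{clusters} $K$, each with a \emph{core} $C\subseteq K$, such that:
\begin{enumerate}
\item[(i)] $(1-\eps)\Delta\le|C|\le\Delta$, and each vertex of $C$ has at least $(1-2\eps)\Delta$ neighbors in $C$;
\item[(ii)] $K$ is the set of vertices with at least $0.9\Delta$ neighbors in $C$, and $|K\setminus C|\le3\eps\Delta$;
\item[(iii)] every $\eta$-dense vertex lies in a cluster.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a balanced partition of $G$. For $x,y\in V_i$, machine $(i,j)$ reports $|N(x)\cap N(y)\cap V_j|$ to $x$ if this number is at least $\eta\Delta/B$. For fixed $x$ and $j$ these numbers sum to at most $9\Delta$, so there are $O(\sd)$ reports, and the communication is within our bounds. The reports for a pair $x,y$ add up to an underestimate of $|N(x)\cap N(y)|$ with error at most $\eta\Delta$.

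Let $H_i$ be the graph on $V_i$ joining the pairs whose estimate is at least $(1-3\eta)\Delta$. It contains all $2\eta$-close pairs, and only $3\eta$-close pairs. Its degrees are $O(\sd)$, because $\sum_{y\in V_i}|N(x)\cap N(y)|\le3\Delta^{3/2}$. A machine collects $H_i$ and chooses a maximal family of disjoint cliques of size $\lceil\Delta/(2B)\rceil$. Let $Z$ contain one uniformly random vertex from each chosen clique, over all $i$. Fix this choice so that every vertex has at most $4B$ neighbors in $Z$.

We claim that every $\eta$-dense vertex $v$ is $4\eta$-close to an $\eps$-dense vertex of $Z$. Let $W$ be the set of neighbors of $v$ that are $\eta$-close to $v$. Some $V_i$ contains at least $(1-\eta)\Delta/B$ vertices of $W$. They form a clique of $H_i$, so by maximality they meet a chosen clique. The vertex $z\in Z$ taken from that clique is $4\eta$-close to $v$. Thus $z$ has at least $(1-5\eta)\Delta$ neighbors in $W$, and each of them is $5\eta$-close to $z$. This proves the claim.

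Call the $\eps$-dense vertices of $Z$ \emph{centers}, and let $C(z)$ be the set of neighbors $\eps$-close to a center $z$. Lemma~\ref{lem:count}(a) identifies all of these. If $C(z)$ meets $C(z')$, then $z,z'$ are $2\eps$-close. Conversely, if $z,z'$ are $4\eps$-close, then $C(z)$ meets $C(z')$, since each set omits at most $\eps\Delta$ neighbors of its center. So meeting is an equivalence relation on centers. Every vertex $y$ sends the least center $z$ with $y\in C(z)$ to all such centers, and a center survives if it hears of no smaller one. Exactly one center of each equivalence class survives.

The sets $C(z)$ of the survivors are the cores. They are disjoint and satisfy (i). Define the clusters as in (ii). At most $2\eps\Delta^2$ edges leave a core, which gives $|K\setminus C|\le3\eps\Delta$. By the claim, an $\eta$-dense vertex is $3\eps$-close to a survivor, so it has at least $(1-4\eps)\Delta$ neighbors in that survivor's core.
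\end{proof}

There are $O(n/\Delta)$ clusters. An edge or a neighbor is \emph{external} if it leads out of the cluster under discussion. A vertex of a cluster has at most $0.1\Delta$ external neighbors, and at most $0.11\Delta$ non-neighbors in the cluster. Any two vertices of a cluster have at least $0.8\Delta$ common neighbors in its core. The least vertex of a cluster is its \emph{head}.

\subsection{Eliminating reducers}\label{sec:reducers}
\begin{definition}[\textbf{Reducers}, after \cite{MR14}]
A \emph{reducer} $(Q,I)$ consists of a clique $Q$ of size $c-1$ and an independent set $I$ of size $k+2$, with all edges between them. To \emph{reduce} it is to delete $Q$ and merge $I$ into a single vertex.
\end{definition}
The vertices of $Q$ have no further neighbors, and each vertex of $I$ has at most $k+1$. The merged vertex therefore has degree at most $(k+1)(k+2)\le\Delta$. Since $I$ is monochromatic in every $c$-coloring, a reduction does not change whether the graph is $c$-colorable.

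\begin{lemma}\label{lem:reducers}
If $k\ge\sd/2$, then a maximal sequence of reductions can be performed in $O(1)$ rounds. A $c$-coloring of the resulting graph yields a $c$-coloring of $G$ in $O(1)$ rounds.
\end{lemma}
\begin{proof}
Compute the clusters of $G$. Call a cluster \emph{simple} if its non-adjacent pairs are exactly the pairs inside some set of at most $k+2$ vertices. The leader can recognize the simple clusters, and deduce all edges inside them, from the number of non-neighbors that each vertex has in its cluster.

We mark some edges of $G$. Put $\delta=\eta/4$. A vertex is \emph{full} if at least $\delta\Delta$ of its edges are marked. An edge is \emph{settled} if it is marked or both its ends are full. Initially, a vertex of a simple cluster marks its external edges if it has at most $2k+1$ of them and has a non-neighbor in the cluster. This marks $O(n)$ edges. We then run $\lceil4\log_\Delta n\rceil$ iterations of two rules.
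\begin{itemize}
\item[(R1)] A cluster marks its unsettled external edges if they are at most a $\Delta^{-0.1}$ fraction of all its external edges.
\item[(R2)] A full vertex marks its unsettled edges if it has at most $\Delta^{0.9}$ of them.
\end{itemize}
One iteration takes $O(1)$ rounds, which is enough if $\Delta\ge n^{1/100}$. Otherwise, note that an iteration has radius at most $5$ in $G$. By Lemma~\ref{lem:ball} we can simulate $\Omega(\log_\Delta n)$ iterations at a time, so again $O(1)$ rounds suffice.

\smallskip\emph{Few edges are marked.}
Suppose that $M$ edges are marked in the end. Then at most $2M/(\delta\Delta)$ vertices are full, and at most $3M/\delta$ edges are settled. Each cluster or vertex applies its rule at most once, since this settles all the edges concerned. So (R1) marks at most $6\Delta^{-0.1}M/\delta$ edges in total, and (R2) at most $2\Delta^{-0.1}M/\delta$. Hence $M=O(n)$. The leader collects the marked edges and all edges at full vertices. Call a vertex \emph{known} if the leader now knows all its edges.

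\smallskip\emph{Only known vertices take part in reductions.}
Fix any sequence of reductions. A vertex of the current graph is \emph{plain} if it has not been produced by merging. A plain vertex has lost none of its edges of $G$. Consider one reduction $(Q,I)$. Let $T$ be the set of plain vertices of $Q\cup I$, and let $j$ be the number of merged ones. An edge of $G$ leaving $T$ is \emph{consumed} if it leads to a merged vertex of $Q\cup I$, and is \emph{passed on} otherwise. Only vertices of $T\cap I$ pass edges on, at most $k+1$ each and at most $\Delta$ in all.

Let $E^*$ be the set of edges passed on in some reduction. Each reduction lowers the number of vertices by $\Delta$, so $|E^*|\le n$. A consumed edge was passed on when its other end was first merged, so it lies in $E^*$. It disappears in the reduction that consumes it.

If $j\le2\delta\Delta$, then $T$ is a simple cluster of $G$. Indeed, $|T\cap Q|\ge(1-3\delta)\Delta$, so the vertices of $T$ are $\eta$-dense and pairwise $\eta$-close. They therefore lie in one cluster $K$. A vertex of $K\setminus T$ would have at least $0.8\Delta$ neighbors in $T\cap Q$, so it would belong to a merged vertex and would have passed on all these edges. This is impossible, so $K=T$.

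Suppose that $u$ of the edges consumed by this reduction are unsettled before an iteration. We show that at most $\Delta^{-0.3}u$ of the edges it passes on are unsettled afterwards. This is trivial if $u\ge\Delta^{1.3}$, so assume $u<\Delta^{1.3}$.
\begin{itemize}
\item If $j\le k$, then $T\cap I$ has at least two vertices, each with at most $k+1+j$ external edges. These edges were marked initially.
\item If $k<j\le2\delta\Delta$, then each vertex of $T\cap Q$ has $j$ consumed edges. The cluster $T$ thus has at least $\Delta^{1.5}/4$ external edges, of which at most $u+\Delta$ are unsettled. Rule (R1) settles them.
\item If $j>2\delta\Delta$, then each vertex of $T$ has at least $1.5\delta\Delta$ consumed edges. If it is not full, at least $\delta\Delta/2$ of them are unsettled. So at most $2\Delta^{0.3}/\delta$ vertices of $T$ are not full. A vertex of $T\cap I$ with at most $\Delta^{0.9}/2$ unsettled consumed edges is full, and has at most $\Delta^{0.9}/2+2\Delta^{0.3}/\delta+k+1\le\Delta^{0.9}$ unsettled edges. Rule (R2) settles them. At most $2u\Delta^{-0.9}$ vertices of $T\cap I$ remain, and they pass on at most $\Delta^{-0.3}u$ edges.
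\end{itemize}
Summing over the reductions, each iteration multiplies the number of unsettled edges of $E^*$ by at most $\Delta^{-0.3}$. At the end, all of $E^*$ is settled. Hence each set $T$ either is a simple cluster whose external edges are settled, or consists of full vertices. In both cases its vertices are known.

\smallskip
The leader now performs reductions that involve only known vertices, and vertices merged from them, for as long as possible. No reducer remains, since otherwise we could append it to the sequence and contradict the previous paragraph. The leader announces the fate of each vertex, and gives the edges of each merged vertex to one of its members. Later, given the colors, it undoes the reductions in reverse order.
\end{proof}

From now on $G$ denotes the reduced graph if $k\ge\sd/2$, and we compute its clusters afresh.

\subsection{Splitting clusters into classes}\label{sec:classes}
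Put $t=\lceil10\sd\rceil$. A vertex of a cluster $K$ is \emph{loose} if it has at least $3t$ non-neighbors in $K$. The head of $K$ collects $3t$ non-edges of $K$ at each of $2t$ loose vertices (at all of them, if there are fewer). It also collects $6t^2$ non-edges between vertices that are not loose (all of them, if there are fewer). We call these $O(\Delta)$ non-edges \emph{visible}. The cluster is \emph{easy} if it has $t$ disjoint visible non-edges, and \emph{hard} otherwise.

If $K$ is hard and $|K|\le c$, its \emph{classes} are its single vertices. If $K$ is hard and $|K|>c$, we want its classes to form an \emph{optimal partition}: a partition into exactly $c$ non-empty independent sets that minimizes the sum of the squares of their sizes.

\begin{lemma}\label{lem:kernel}
Let $K$ be hard with $|K|>c$. Its head can find an optimal partition or conclude that $G[K]$ is not $c$-colorable. Fewer than $3t$ vertices lie in non-singleton classes. Every vertex in a class of size at least $3$ is adjacent to all singletons.
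\end{lemma}
\begin{proof}
If either quota, of $2t$ vertices or $6t^2$ non-edges, were met, we could greedily pick $t$ disjoint visible non-edges. So every loose vertex has $3t$ visible non-edges, and every invisible non-edge has a loose end. It follows that $K$ has no $t$ disjoint non-edges at all, since we could replace the invisible ones, one at a time, by visible ones at their loose ends. A class of size $m\ge2$ contains at least $m/3$ disjoint non-edges, which gives the bound $3t$.

Suppose that $G[K]$ is $c$-colorable, and take an optimal partition. A vertex in a class of size at least $3$ is adjacent to all singletons, or else moving it would lower the sum of squares. Such a vertex is therefore not loose, and all pairs in its class are visible. If a class of size $2$ is invisible, we re-pair its loose vertex with a singleton along a visible non-edge. This keeps the sizes of the classes. Hence some optimal partition uses only visible non-edges, and the head finds one by minimizing over all partitions of that kind.
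\end{proof}

Call a class \emph{heavy} if it has at least $0.6\sd$ vertices, and \emph{tight} if it is heavy and has exactly $k+1$ vertices. A cluster is heavy or tight if it has such a class. Classes of size $2$ are \emph{pairs}.

\begin{lemma}\label{lem:classes}
A class that is not heavy has at most $0.61\Delta$ external edges. If $I$ is a heavy class of size $m$, then:
\begin{enumerate}
\item[(a)] $m\le k+1$, and $I$ has at most $m(k+1)$ external edges;
\item[(b)] its cluster has at most $2(k+2-m)$ other non-singleton classes, none of them heavy;
\item[(c)] the singletons of its cluster form a clique, and each has at most $k+2-m\le0.41\sd$ external edges;
\item[(d)] if $I$ is tight, then all other classes are singletons or pairs, and a singleton adjacent to both vertices of a pair has no external edge.
\end{enumerate}
\end{lemma}
\begin{proof}
A class of size at most $3$ has at most $0.3\Delta$ external edges, so consider a class $I$ of size $m\ge4$. Splitting a vertex off $I$ lowers the sum of squares by $2m-2\ge6$. Merging two singletons raises it by $2$, and merging a singleton with a pair raises it by $4$. By optimality neither merge is possible. So the singletons form a clique, and each has a neighbor in every pair.

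Let $p$ be the number of pairs, and let $\sigma=\sum(|J|-1)$ over the classes $J$ of size at least $3$. If a singleton $z$ is adjacent to both vertices of $b(z)$ pairs, then it has at least $c-1+\sigma+b(z)$ neighbors in the cluster. Its number $e(z)$ of external edges therefore satisfies
\begin{equation}\label{eq:single}
e(z)+b(z)\le k+1-\sigma .
\end{equation}
Each pair has at least $0.8\Delta-3t$ singletons as common neighbors, so some singleton has $b(z)\ge p/2$. Thus $p\le2(k+1-\sigma)$ and $m-1\le\sigma\le k+1$. The number of other non-singleton classes is at most $p+\sigma-(m-1)\le2(k+2-m)$.

Let $r$ count the other classes of size at least $m-1$, so that $r(m-2)\le\sigma-(m-1)\le k+2-m$. A vertex of $I$ has a neighbor in every class of size at most $m-2$, or else we could move it there. So it has at most $k+1+r$ external edges, and $I$ has at most $m(k+1)+2(k+2-m)$. This is at most $0.61\Delta$ if $I$ is not heavy.

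If $I$ is heavy, then $k+2-m\le0.41\sd$. Hence $r=0$, and there is no second heavy class. Also $k\ge\sd/2$, so $G$ has no reducer. This excludes $m=k+2$, in which case the singletons and $I$ would form one. Finally, if $m=k+1$, another class of size at least $3$ would give $\sigma\ge k+2$. The rest of (c) and (d) follows from \eqref{eq:single}.
\end{proof}

A cluster is \emph{removable} if it is easy, or if it is tight and has a pair. Let $G'$ be $G$ without its removable clusters.

\begin{lemma}\label{lem:removable}
Every $c$-coloring of $G'$ can be extended to $G$ in $O(1)$ rounds.
\end{lemma}
\begin{proof}
We color a constant number of greedy sets, each taken from all the relevant clusters at once.

In the tight clusters that have a pair, we first color the tight classes. Each has at most $(k+1)^2<c$ external edges. Next come the pairs, each with at most $0.2\Delta$ external edges. Then come the singletons that have an external edge; by Lemma~\ref{lem:classes}(c,d) each has only one, and a cluster has at most $0.3\Delta$ such singletons. The remaining singletons are adjacent only to the $c-1$ other classes of their cluster.

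In an easy cluster take $t$ disjoint non-edges. Let $L$ consist of the other vertices of the cluster that are adjacent to both ends of more than $k$ of them. Counting common neighbors in the core gives $0.8\Delta t\le(|L|+2t)t+k\Delta$, so $|L|\ge0.6\Delta$. We first color the $t$ non-edges, giving both ends of each the same color. We then color the rest of the cluster outside $L$, where every vertex has at least $0.4\Delta$ neighbors in $L$. Finally we color $L$, whose vertices each see at least $k+1$ colors twice.
\end{proof}

\subsection{The contracted graph}\label{sec:F}
Let $S$ be the set of vertices in no cluster, which we call \emph{sparse}. The \emph{objects} of $G'$ are the sparse vertices and the classes. All edges of a sparse vertex count as external. Each object has at most $\Delta$ external edges.

A tight cluster of $G'$ consists of its tight class and a clique $Q$ of $c-1$ singletons, each with at most one external edge. Call the cluster, and $Q$, \emph{captive} if at least two external edges of $Q$ end in tight classes.

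We choose a \emph{reserve} $U$ among the singletons of the heavy clusters that are not captive. In a tight cluster we exclude the singleton adjacent to a tight class of another cluster, if there is one. We sample the others at rate $1/(2\sd)$, and fix the sample so that:
\begin{itemize}
\item[(U1)] each of these clusters contains at least $0.48\sd$ vertices of $U$;
\item[(U2)] each object has at most $0.6\sd$ external neighbors in $U$;
\item[(U3)] each singleton of a heavy cluster has at most $0.05\sd$ external neighbors in $U$.
\end{itemize}

\begin{definition}[\textbf{The graph $F$}]
The graph $F$ contains $S$ and, for each non-captive cluster of $G'$, a clique $A$ of exactly $c$ vertices.
\begin{itemize}
\item If the cluster is not heavy, $A$ consists of its classes, padded with dummy vertices.
\item If it is heavy, with reserve $u_1,\dots,u_\ell$, we omit the heavy class and the reserve, and add $\ell+1$ \emph{slots} $s_0,\dots,s_\ell$ to the other classes.
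\end{itemize}
A sparse vertex represents itself, a class represents its members, and a dummy represents nothing. Each $u_i$ is represented by both $s_{i-1}$ and $s_i$. Two vertices of $F$ that are not in a common clique are adjacent if they represent adjacent vertices of $G$.
\end{definition}

Each node simulates $O(1)$ vertices of $F$, and learns their edges in $O(1)$ rounds. Call a clique vertex \emph{light} if it has at most $3\eps\Delta$ neighbors outside its clique. Slots, dummies, and singletons from the core are light. Lemmas~\ref{lem:clusters}, \ref{lem:kernel} and \ref{lem:classes}, together with (U2), give the following.
\begin{itemize}
\item[(F1)] Every clique vertex has at most $0.62\Delta$ neighbors outside its clique. All but $4\eps\Delta$ vertices of each clique are light.
\item[(F2)] Every sparse vertex has degree at most $\Delta+0.6\sd$ in $F$, and at most $0.91\Delta$ neighbors in any one clique. It is not $\eta$-dense in $G$. Also $F[S]=G[S]$.
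\end{itemize}

\begin{lemma}\label{lem:lift}
A $c$-coloring of $F$ yields a $c$-coloring of $G'$ in $O(1)$ rounds.
\end{lemma}
\begin{proof}
Every object that is a vertex of $F$ keeps its color. Each reserve vertex $u_i$ has two \emph{candidate} colors, those of $s_{i-1}$ and $s_i$. No external edge joins two objects that share a color or a candidate color. The heavy classes and the captive cliques are still uncolored.

\smallskip\emph{Absorbing a heavy class.}
Suppose that the heavy class of a non-captive cluster has received a color which no other non-singleton class of that cluster has. The clique $A$ uses all $c$ colors, so this color is on a slot or on a singleton $w\notin U$. In the first case, that slot is \emph{spent}. In the second, we give $w$ the color of a slot, avoiding the current and candidate colors of its external neighbors, and that slot is spent. This is possible because, by Lemma~\ref{lem:classes}(c), (U3) and (U1), at most $0.46\sd$ colors are forbidden and there are more slots than that. If $s_j$ is spent, then $u_i$ takes the color of $s_{i-1}$ for $i\le j$, and that of $s_i$ for $i>j$. The classes of the cluster now have distinct colors.

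\smallskip\emph{Heavy clusters that are not tight.}
The leader collects the external edges of their heavy classes, $O(n)$ in total, and colors these classes one by one. A class of size $m\le k$ avoids the current and candidate colors of its external neighbors, and the colors of the other non-singleton classes of its cluster. By Lemma~\ref{lem:classes}, (U2) and \eqref{eq:k}, the number of colors to avoid is at most
\[m(k+1)+0.6\sd+2(k+2-m)\le k(k+1)+4+0.6\sd<c.\]
The leader then collects the external edges of the displaced singletons $w$, and absorbs the classes one by one. After this, only reserve vertices of tight clusters still have two candidate colors.

\smallskip\emph{Tight clusters.}
Each has at most $2\Delta$ external edges. The leader collects them all, forming a multigraph $H$ on the objects. The \emph{load} of a tight class is its degree in $H$, where an edge to a vertex with two candidate colors counts twice. By the choice of $U$, every load is initially at most $(k+1)^2\le c-1$. Every singleton of a tight cluster has degree at most $1$ in $H$.

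The leader goes through the captive cliques in any order. For a captive clique $Q$, whose cluster has tight class $I$, it applies the first of the following rules that fits, and then deletes $Q$ from $H$.
\begin{enumerate}
\item If some vertex of $Q$ has no edge in $H$, do nothing.
\item If $Q$ has edges to two different tight classes, join them by an edge.
\item Otherwise $Q$ has at least two edges to a single tight class $J$. If $Q$ also has an edge to an object $y\ne J$, join $J$ to $y$.
\item Otherwise all $c-1$ edges of $Q$ go to $J$. \emph{Tie} $J$ to $I$.
\end{enumerate}
An added edge is paid for by deleted ones, so no load or degree increases. Edges between tight classes and a captive clique remain until that clique is deleted. A tied class had all its edges to $Q$, so it stays isolated in $H$ from then on.

The leader colors the untied tight classes one by one, avoiding the current and candidate colors of their neighbors in $H$. The bound on the loads makes this possible. Each tied class takes the color of the class it is tied to, with color $1$ on any cycle of ties. Next, the leader absorbs the tight classes of the non-captive clusters, using the edges of $H$ as the external edges. A displaced singleton has at most one such edge.

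It remains to color the captive cliques, which we do in reverse order, respecting the edges that each had when it was deleted. The $c-1$ vertices of $Q$ must take the $c-1$ colors other than that of $I$, and each vertex is forbidden at most one of them. By Hall's theorem this fails only if all vertices are forbidden the same one of these $c-1$ colors. Each of the four rules prevents this.
\end{proof}

\subsection{Repeated colors for the sparse vertices}\label{sec:slack}
We now color $F$. For a clique $A$ and a vertex $x\notin A$, the \emph{weight} $w_A(x)$ is the number of neighbors of $x$ in $A$; we set $w_A(x)=0$ for $x\in A$. By (F1) and (F2),
\[w_A(x)\le0.91\Delta,\qquad\sum_Aw_A(x)\le2\Delta,\qquad\sum_xw_A(x)\le6\eps\Delta^2.\]
Say that $x$ is \emph{attached} to $A$ if $w_A(x)\ge0.01\Delta$. A vertex is attached to at most $200$ cliques, and a clique has at most $600\eps\Delta$ attached vertices. Form $F^+$ from $F$ by joining any two vertices attached to a common clique. This adds at most $0.001\Delta$ edges at each vertex, and none at light vertices. The degrees of $F^+$ are at most $2\Delta$.

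Call a sparse vertex \emph{needy} if its degree in $F$ is at least $c$. Put
\[\beta=\eta/20,\qquad\gamma=\beta^2/8,\qquad\Lambda=10^7,\qquad q=32\Lambda\sd/\gamma,\qquad g=\Lambda q.\]

\begin{lemma}\label{lem:sample}
In $O(1)$ rounds one can find a set $X$ of $O(n/\sd)$ vertices of $F$ with the following properties. Every vertex has at most $12q$ $F^+$-neighbors in $X$. For every needy $v$, at least $\gamma q^2$ pairs in $N_F(v)\cap X$ are non-adjacent in $F^+$.
\end{lemma}
\begin{proof}
The set $X$ is the union of three samples $X_0,X_1,X_2$, each at rate $q/\Delta$. We fix each so that every vertex has at most $4q$ $F^+$-neighbors in it, and so that the further conditions below hold.

A \emph{witness} for a needy vertex $v$ is a vertex of $N_F(v)$ that is non-adjacent in $F^+$ to at least $\beta\Delta$ other vertices of $N_F(v)$. Let $S_0$ be the set of unattached sparse vertices. We distinguish three cases for $v$.

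\emph{Case 1: $v$ has at least $0.005\Delta$ neighbors in some clique $A$.} At least $0.004\Delta$ of them are light. These are witnesses, because $v$ has at least $0.08\Delta$ neighbors outside $A$.

\emph{Case 2: Case 1 fails, and $v$ has at least $\beta\Delta$ neighbors outside $S_0$.} All of these are witnesses. Indeed, a clique vertex has at most $0.63\Delta$ $F^+$-neighbors in $N_F(v)$. A sparse vertex attached to a clique has at most $(1+0.001-0.01+0.005)\Delta+0.6\sd\le0.997\Delta$.

\emph{Case 3: otherwise.} Now $N_0=N_G(v)\cap S_0$ has at least $(1-2\beta)\Delta$ vertices. On $S_0$ the graphs $G$ and $F^+$ agree. So any $y\in N_0$ that is not $4\beta$-close to $v$ in $G$ is a witness.

Sample $X_0$ from $S_0$ so that each vertex in Case 3 has at least $q/2$ neighbors in it, and each vertex of $G$ has at most $4q$. Apply Lemma~\ref{lem:count}(a) to $G$ and $X_0$. If no vertex of $N_0\cap X_0$ is $4\beta$-close to $v$, then $v$ has $q/2$ witnesses in $X_0$. Otherwise $v$ picks a $4\beta$-close vertex $x\in N_0\cap X_0$. It asks each $y\in N_0$ whether $y$ is adjacent to $x$ but not $8\beta$-close to $x$; the vertex $y$ knows the answer. By the triangle inequality, every $y$ that answers yes is a witness. Since $v$ is not $\eta$-dense, at least $18\beta\Delta$ vertices of $N_0$ are not $\eta$-close to $v$, and so not $16\beta$-close to $x$. At most $4\beta\Delta$ of them are non-adjacent to $x$. Hence at least $\beta\Delta$ answer yes.

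So each needy vertex either has $q/2$ witnesses in $X_0$, or knows $\beta\Delta$ witnesses. Sample $X_1$ so that it contains at least $\beta q/2$ witnesses of each vertex of the second kind. Put $Y=X_0\cup X_1$.

For $y\in N_F(v)$, let $f_v(y)\le8q$ count the vertices of $N_F(v)\cap Y$, other than $y$, that are non-adjacent to $y$ in $F^+$. The vertex $v$ learns these numbers by Lemma~\ref{lem:count}(b). They sum to at least $\beta^2q\Delta/2$. Sample $X_2$ so that $\sum_{y\in N_F(v)\cap X_2}f_v(y)\ge\beta^2q^2/4$ for every needy $v$. This sum counts each non-adjacent pair at most twice.
\end{proof}

\begin{lemma}\label{lem:trial}
In $O(1)$ rounds one can properly color a subset of $X$ with colors from $\{1,\dots,g\}$ so that:
\begin{enumerate}
\item[(a)] every needy vertex sees at least $2\sd$ colors twice in its neighborhood;
\item[(b)] for every clique $A$ and color $a$, at most $0.94\Delta$ vertices of $A$ have a neighbor of color $a$ outside $A$.
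\end{enumerate}
\end{lemma}
\begin{proof}
Every $x\in X$ picks a uniformly random color. Call a weight \emph{large} if it is at least $\Delta^{0.9}$. The vertex $x$ keeps its color unless one of the following happens.
\begin{itemize}
\item[(D1)] An $F^+$-neighbor of $x$ picks the same color.
\item[(D2)] For some clique $A$ with $w_A(x)$ large, the other vertices $y$ that pick the same color and have $\Delta^{0.9}\le w_A(y)\le w_A(x)$ have total weight more than $0.02\Delta$ on $A$.
\end{itemize}
For any $A$ and $a$, the expected total weight on $A$ of the vertices picking $a$ is at most $12qc/g\le12\Delta/\Lambda\le0.005\Delta$.

For (b), consider the bad event that the vertices which pick $a$, and whose weight on $A$ is not large, have total weight more than $0.01\Delta$. It has probability $\exp(-\Omega(\Delta^{0.1}))$. Among the vertices of large weight that keep $a$, the heaviest has weight at most $0.91\Delta$. By (D2), the others have total weight at most $0.02\Delta$. So (b) holds if these bad events are avoided.

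For (a), fix a needy $v$. Call a color \emph{promising} if exactly two vertices of $N_F(v)\cap X$ pick it, and they are non-adjacent in $F^+$. The expected number of promising colors is at least $\gamma q^2/(2g)=\gamma q/(2\Lambda)$. This number depends on at most $12q$ choices, each of which affects it by at most $2$. So it is at least $\gamma q/(4\Lambda)=8\sd$, except with probability $\exp(-\Omega(\sd))$.

Condition on the choices in $N_F(v)\cap X$, and let $x,x'$ be the pair of a promising color. They are not attached to a common clique, so $x'$ contributes less than $0.01\Delta$ to any sum in (D2) for $x$. The contribution of the remaining vertices has mean at most $0.005\Delta$ and variance at most $w_A(x)\cdot12\Delta/\Lambda$. By Chebyshev's inequality, $x$ loses its color with probability at most
\[\frac{12q}{g}+\sum_A\frac{12\,w_A(x)}{\Lambda\,(0.005)^2\Delta}\le0.1 .\]
So both vertices keep the color with probability at least $0.8$. Losing a color is an increasing function of the set of remaining vertices that pick it. These losses are therefore negatively associated across colors. At least a quarter of the promising colors are kept twice, except with probability $\exp(-\Omega(\sd))$.

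To apply Lemma~\ref{lem:lll}, the nodes must know their bad events. The graph $F^+[X]$ has $O(n)$ edges, and each $x\in X$ has at most $2\Delta^{0.1}$ large weights. We broadcast all of this, after which $v$ knows its event for (a). For (b), a node representing $A$ collects the at most $|X|$ nonzero weights $w_A(x)$ with $x\in X$. Each event depends only on choices within constant distance in $F^+$.
\end{proof}

\subsection{Coloring the cliques in bins}\label{sec:bins}
The following lemma adapts the strong coloring argument of \cite{ABZ07}. It needs no bound on how much of a clique the neighborhood of a color class may cover.

\begin{lemma}\label{lem:exchange}
Let the vertices of a graph be partitioned into cliques. Each clique $A$ has a palette $P_A$ with $|P_A|\ge|A|$. Each $v\in A$ has a list $L(v)\subseteq P_A$ and $e(v)$ neighbors outside $A$. Some vertices, all with $e(v)\le D$, are called light, where $D\ge1$. Suppose that for all $A$, $v\in A$ and $a\in P_A$, at least
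\[e(v)+|P_A\setminus L(v)|+3D+2\]
light vertices of $A$ have $a$ in their list. Then the graph has a list coloring.
\end{lemma}
\begin{proof}
Take a proper partial list coloring with as many colored vertices as possible, and suppose that $v\in A_0$ is uncolored. Some $a\in P_{A_0}$ is unused in $A_0$. Put $h_{A_0}=v$, and for each clique $A$ that uses $a$, let $h_A$ be its vertex of color $a$.

In each of these cliques, call a light vertex $w\ne h_A$ with $a\in L(w)$ a \emph{partner} if it is uncolored, or if its color is in $L(h_A)$ and on no neighbor of $h_A$ outside $A$. Colors in $A$ are distinct, so there are at least $3D+1$ partners. Choose a partner $w_{A_0}$ in $A_0$. In each other clique, discard the partners that are adjacent to $w_{A_0}$ or have the same color as $w_{A_0}$. At least $2D$ remain, so by Lemma~\ref{lem:haxell} we can choose pairwise non-adjacent partners $w_A$.

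Now give each $w_A$ the color $a$. Give $h_A$ the old color of $w_A$, or no color if $w_A$ had none. The vertices of color $a$ are exactly the $w_A$, and they are independent. The new color of $h_A$ could clash only with the new color of another $h_{A'}$. These two can be adjacent only if one of them is $v$, and then their new colors differ by construction. So the coloring is proper and has one more colored vertex, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bins}
The coloring of Lemma~\ref{lem:trial} can be extended to all cliques of $F$ in $O(1)$ rounds.
\end{lemma}
\begin{proof}
The first bin uses up the colors $1,\dots,g$. Let $P_A$ be the set of those colors not yet used in $A$, so that $g-13q\le|P_A|\le g$. The list of an uncolored vertex of $A$ consists of the colors of $P_A$ on none of its neighbors, and omits at most $12q$ colors of $P_A$. The clique has at least $(1-5\eps)\Delta$ uncolored light vertices. By Lemma~\ref{lem:trial}(b), each $a\in P_A$ is in the lists of at least $0.05\Delta$ of them.

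Let $R_A$ be a uniformly random set of $|P_A|$ of these vertices. Fix the sets $R_A$ so that:
\begin{itemize}
\item each $a\in P_A$ is in at least $0.04g$ lists of $R_A$;
\item each light vertex has at most $4\eps g$ neighbors in the sets $R_{A'}$ of other cliques.
\end{itemize}
The first condition, for $A$ and $a$, is held by the $a$th vertex of $A$. Every vertex of $A$ with a neighbor of color $a$ reports this to it. Since $0.04g\ge4\eps g+12q+12\eps g+2$, Lemma~\ref{lem:exchange} applies to the union of the $R_A$ with $D=4\eps g$. This instance has $O(n/\sd)$ vertices, each with $O(\sd)$ neighbors and colors, so the leader can collect and color it.

Every clique now has exactly $c-g$ uncolored vertices, and the colors $g+1,\dots,c$ are unused. Split these colors into palettes with sizes between $\sd$ and $2\sd$, one for each further bin. Split the uncolored vertices of each clique uniformly at random among these bins, so that a bin with $b$ colors gets exactly $b$ of them. Fix the splits so that, for each bin with $b$ colors:
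\begin{itemize}
\item a clique vertex with $e$ neighbors outside its clique has at most $(e/\Delta+\eps)b$ of them in the bin;
\item each clique puts at most $5\eps b$ vertices that are not light into the bin.
\end{itemize}
By (F1), Lemma~\ref{lem:exchange} applies to each bin, with full lists and $D=4\eps b$, because $(1-5\eps)b\ge0.63b+12\eps b+2$. Each bin has $O(n)$ edges. We collect and color the bins on separate machines. Their palettes are disjoint, so the combined coloring is proper.
\end{proof}

\subsection{Finalizing the analysis: Proof of Theorem~\ref{thm:main}}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The reductions of Lemma~\ref{lem:reducers} preserve $c$-colorability and the degree bound. If the head of some cluster then rejects (Lemma~\ref{lem:kernel}), the input is not $c$-colorable.

Otherwise we construct $F$ and color its cliques by Lemmas~\ref{lem:sample}, \ref{lem:trial} and~\ref{lem:bins}. The uncolored sparse vertices then form a greedy set. Indeed, a sparse vertex that is not needy has degree less than $c$. A needy vertex sees $2\sd$ colors twice, and $\Delta+0.6\sd-2\sd<c$. So Lemma~\ref{lem:d1lc} completes the coloring of $F$. Lemmas~\ref{lem:lift}, \ref{lem:removable} and~\ref{lem:reducers}, in this order, turn it into a coloring of the input. Every step is deterministic and takes $O(1)$ rounds.
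\end{proof}

\section{List Coloring with $\Delta$ Colors}
For lists we give a separate and shorter algorithm. It leaves a sparse subgraph uncolored until the end, and then relies on degree-choosability, as earlier distributed algorithms for Brooks' theorem do \cite{PS95,GHKM18}. A \emph{Gallai tree} is a connected graph each of whose blocks is a clique or an odd cycle.

\begin{lemma}[Borodin \cite{Borodin77}; Erd\H{o}s, Rubin and Taylor \cite{ERT79}]\label{lem:ert}
A connected graph with $|L(v)|\ge\deg(v)$ for all $v$ has a list coloring if some inequality is strict, or if the graph is not a Gallai tree.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Sample $X$ at rate $1/\sd$, so that every vertex has at most $2\sd$ neighbors in $X$, and every vertex of degree $\Delta$ has at least $\sd/2$. The leader collects the $O(n)$ edges of $G[X]$.

Call a clique $Q\subseteq X$ \emph{terminal} if $|Q|\ge\sd/2$ and at most one of its vertices has a neighbor in $X\setminus Q$. Its other vertices are \emph{inner}. An inner vertex determines $Q$, so there are $O(n/\Delta)$ terminal cliques. The leader chooses two inner vertices in each. We broadcast the neighborhoods and lists of the chosen vertices, which take $O(n)$ words. Each chosen $v$ then learns from its neighbors whether two of them are non-adjacent, and if so it selects two such neighbors. Let $X'$ be $X$ together with the $O(n/\Delta)$ selected vertices. Then $G[X']$ has $O(n)$ edges.

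If a chosen $v$ has degree $\Delta$ and selects nothing, it lies in a component $K_{\Delta+1}$ of $G$. We treat such a component separately. If all its lists equal $L(v)$, we reject. Otherwise we give one of its vertices a color outside $L(v)$, color the rest except $v$ by Lemma~\ref{lem:d1lc}, and color $v$ last.

We claim that every other component of $G[X']$ either has a vertex of degree less than $\Delta$ in $G$, or is not a Gallai tree. Suppose not, and take a block of the component that contains at most one cut vertex. Any other vertex of this block has at least $\sd/2$ neighbors in $X$, all inside the block. So the block is a clique, and its intersection with $X$ is terminal. One of the two vertices $v$ chosen there is not a cut vertex, so its neighbors in $X'$ are pairwise adjacent. Thus $v$ selected nothing, and it lies in a component already treated. This proves the claim.

Each remaining vertex outside $X'$ has degree less than $\Delta$ or a neighbor in $X$. We can therefore color all of them by Lemma~\ref{lem:d1lc}. Each $v\in X'$ is left with at least $\deg_{G[X']}(v)$ colors, and with more if its degree in $G$ is less than $\Delta$. We trim its list to at most $\deg_{G[X']}(v)+1$ colors. The leader collects $G[X']$ with these lists, and colors it by Lemma~\ref{lem:ert}.
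\end{proof}

\section{Conclusions}
We have shown that $c$-coloring takes $O(1)$ deterministic rounds of \congc for all $c\ge\Delta-k_\Delta$, and that the same holds for $\Delta$-list coloring. At $c=\Delta-k_\Delta$ this contrasts with the $\Omega(n/\Delta)$ lower bound in \local.

Several questions remain. We prove no lower bound for $c<\Delta-k_\Delta$, and NP-hardness does not give one in a model with unrestricted local computation. For lists we reach $\Delta$ colors only, and it would be interesting to reach $\Delta-\Omega(\sd)$. Finally, our constants are very large and we rely on exhaustive search. We do not know whether Theorem~\ref{thm:main} holds with polynomial local computation, or in the Massively Parallel Computation model with optimal total space.

\end{document}
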